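# Sparse group testing: a third phase and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study group testing with $n$ items, $d$ defectives and at most $\gamma=o(\log n)$ tests per item. We determine the optimal number of non-adaptive tests up to a constant factor for every fixed $\gamma\ge2$, and up to a factor $1+o(1)$ when $\gamma\to\infty$. Around $d=\sqrt n$ there is a new phase in which the answer has order $\gamma d\,n^{1/(2\gamma-1)}$. For fixed $\gamma$ this exceeds the previous lower bounds by a power of $n$. For $d=n^\theta$ with $\theta<1/2$ and $\gamma\to\infty$, we close the known gap of a factor $e$, with a polynomial-time decoder. We also obtain sharp thresholds for adaptive testing and, outside boundary cases, for tests of polynomially bounded size.

## 1. Introduction

The defective set $D$ is a uniformly random $d$-subset of $[n]$. A test is a set of items, and it is positive if it meets $D$. Write $\Gamma(x)$ for the set of tests containing $x$, and $\Gamma(S)=\bigcup_{x\in S}\Gamma(x)$. A non-adaptive decoder sees the *outcome* $\Gamma(D)$.

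Let $T^*(\varepsilon)$ be the least number of tests in a non-adaptive design with $|\Gamma(x)|\le\gamma$ for all $x$ that allows recovery of $D$ with error probability at most $\varepsilon$. By averaging, randomizing the design does not change $T^*$. Throughout, $n\to\infty$, logarithms are natural, and
$$1\le d\le n^\alpha\ \text{ for a fixed }\alpha<1,\qquad 2\le\gamma=o(\log n).$$

### Previous results

Gandikota, Grigorescu, Jaggi and Zhou [1] introduced this problem. Their main theorem is $T^*(\varepsilon)\ge\gamma d(n/d)^{(1-5\varepsilon)/\gamma}$ for small $\varepsilon$. They also proved $T^*(\varepsilon)\le\lceil e\gamma d(n/\varepsilon)^{1/\gamma}\rceil$.

Tan and Scarlett [2] raised the lower bound to $(1-o(1))e^{-1}\gamma d(n/d)^{1/\gamma}$, even for adaptive strategies. They gave an adaptive strategy using $e$ times as many tests.

The strongest non-adaptive bounds we know of are due to Gebhard, Hahn-Klimroth, Parczyk, Penschuck, Rolvien, Scarlett and Tan [3]. For $d=n^\theta$ and $\theta/(1-\theta)<\gamma\le(\log n)^{1-\Omega(1)}$, they state the lower and upper thresholds
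$$\gamma d\max\{e^{-1}(n/d)^{1/\gamma},\,d^{1/\gamma}\}\qquad\text{and}\qquad\gamma d\max\{(n/d)^{1/\gamma},\,d^{1/\gamma}\}.\tag{1}$$
They leave the sharp threshold for $\theta<1/2$ as an open problem.

### New results

Define
$$R_1=\frac1e\Big(\frac nd\Big)^{1/\gamma},\qquad R_2=\min\{n^{1/(2\gamma-1)},\,d^{1/(\gamma-1)}\},\qquad R_3=d^{1/\gamma},$$
and $R=\max\{R_1,R_2,R_3\}$. Note that $R\ge R_1\to\infty$.

**Theorem 1.** For every $\varepsilon\in(0,1)$ there is $C=C(\alpha,\varepsilon)$ such that
$$(1-o(1))\,\gamma^{-C/\gamma}\ \le\ \frac{T^*(\varepsilon)}{\min\{n,\gamma dR\}}\ \le\ (1+o(1))\,\gamma^{C/\gamma}.$$

Since $\varepsilon$ may be close to $1$, this includes a strong converse. For $d=\Theta(n^\theta)$, comparing the three terms gives the following.

*For fixed $\gamma$:*

| Range of $\theta$ | Order of $T^*(\varepsilon)$ |
|---|---|
| $\theta\le\frac{\gamma-1}{2\gamma-1}$ | $d(n/d)^{1/\gamma}$ |
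| $\frac{\gamma-1}{2\gamma-1}\le\theta\le\frac{\gamma}{2\gamma-1}$ | $d\,n^{1/(2\gamma-1)}$ |
| $\frac{\gamma}{2\gamma-1}\le\theta\le\frac\gamma{\gamma+1}$ | $d^{1+1/\gamma}$ |
| $\theta\ge\frac\gamma{\gamma+1}$ | $n$ |

*For $\gamma\to\infty$:*
$$T^*(\varepsilon)\sim\begin{cases}e^{-1}\gamma d(n/d)^{1/\gamma}&\theta<1/2,\\ \gamma d\,n^{1/(2\gamma-1)}&\theta=1/2,\\ \gamma d^{1+1/\gamma}&\theta>1/2.\end{cases}$$

**Theorem 2 (efficient decoding).** For fixed $\gamma$ and $\varepsilon$, $O(\min\{n,dR\})$ tests suffice with a polynomial-time decoder. If $\gamma\to\infty$ and $d=\Theta(n^\theta)$ with $0<\theta<1$, then for each $\delta>0$, $(1+\delta)\gamma dR$ tests suffice with a polynomial-time decoder and error probability $o(1)$.

**Theorem 3 (adaptive testing).** Let $\gamma\to\infty$ and $d=\Theta(n^\theta)$ with $0<\theta<1$. For each fixed $\varepsilon\in(0,1)$, the optimal number of adaptive tests is $(1+o(1))e^{-1}\gamma d(n/d)^{1/\gamma}$. It is attained within a factor $1+\delta$ in $O_{\delta,\theta}(1)$ rounds.

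The second model of [1] bounds the size of each test instead of the number of tests per item.

**Theorem 4 (size-constrained tests).** Let $d=\Theta(n^\theta)$ and $\rho=\Theta((n/d)^\beta)$ with $\theta,\beta\in(0,1)$. Put
$$\tau=(1-\theta)(1-\beta),\qquad \xi=\max\Big\{\frac{1-\theta}{\tau},\ \frac{1+\tau}{2\tau},\ \frac\theta\tau\Big\}.$$
Consider non-adaptive designs with tests of size at most $\rho$, and fix $\delta\in(0,1)$. With $(\lceil\xi\rceil-\delta)n/\rho$ tests, the success probability is $o(1)$. With $(\lfloor\xi\rfloor+1+\delta)n/\rho$ tests, a polynomial-time decoder can achieve success probability $1-o(1)$. Thus the threshold is $\lceil\xi\rceil n/\rho$ whenever $\xi$ is not an integer.

The case of constant $\rho$ was treated in [3]. For $\beta>0$, the best previous bounds are those of Tan, Tan and Scarlett [4]. For example, at $\theta=1/2$ and $\beta=0.55$ they place the coefficient of $n/\rho$ between $20/9$ and $4$. Theorem 4 shows that it is $3$.

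We do not determine the leading constant for fixed $\gamma$, or the coefficient in Theorem 4 for integer $\xi$.

### The new phase, and a correction to (1)

The upper threshold in (1) is stated in [3] with success probability $\Omega(1)$ for fixed $\gamma$, and $1-o(1)$ for $\gamma\to\infty$. Theorem 1 shows that this cannot hold in the full stated range. It fails for fixed $\gamma$ in the interior of the second row of the table. It also fails at $\theta=1/2$ when $\gamma=o(\sqrt{\log n})$. Our proofs use no result of [3].

Here is the intuition. Suppose a defective $x$ and a non-defective $y$ share a test, and their other $2\gamma-2$ tests all contain other defectives. Then exchanging $x$ and $y$ does not change the outcome. In a random design with $T$ tests there are about $\gamma n(\gamma d/T)^{2\gamma-1}$ such pairs. For $\gamma=2$ and $d=\sqrt n$, avoiding them takes order $n^{5/6}$ tests, whereas (1) has order $n^{3/4}$. Section 2 proves that no design avoids this obstruction.

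### Tools and credit

We use Harris's inequality [5]: increasing events in a product space are positively correlated. Its use for bounding the probability that a single item is hidden follows Aldridge [6] and Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick [7]. Section 4.2 adapts the spatial coupling and clean-up strategy of [7].

When defectives share no tests, decoding resembles finding a planted hypergraph matching. Our count of large exchanges in Section 3 parallels the first-moment calculation for that model; see Villani and Yang [8].

## 2. The lower bound

The term $R_1$ comes from the counting bound of [2].

**Lemma 5.** For any $\gamma\ge1$, a possibly adaptive strategy with $T$ tests succeeds with probability at most $\big((1+T/(\gamma d))/R_1\big)^{\gamma d}$.

*Proof.* We may assume that the strategy is deterministic. At most $\gamma d$ tests are positive, so there are at most $\sum_{j\le\gamma d}\binom Tj\le\big(e(T+\gamma d)/(\gamma d)\big)^{\gamma d}$ outcomes. Each is decoded correctly for at most one of the $\binom nd\ge(n/d)^d$ sets. ∎

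We also need a standard variance bound, a form of the variance drop lemma (see [9]).

**Lemma 6.** Let $X$ be a sum of indicators that are functions of independent random variables. If each variable affects at most $k$ of the indicators, then $\operatorname{Var}X\le k\,\mathbb EX$.

*Proof.* Take the orthogonal Hoeffding decomposition $X_i-\mathbb EX_i=\sum_{S\neq\emptyset}X_{i,S}$ of each indicator, where $S$ ranges over sets of variables. For each $S$, at most $k$ of the $X_{i,S}$ are nonzero. By Cauchy–Schwarz,
$$\operatorname{Var}X=\sum_S\mathbb E\Big(\sum_iX_{i,S}\Big)^2\le k\sum_i\operatorname{Var}X_i\le k\,\mathbb EX.\qquad∎$$

**Proposition 7.** Suppose $d\ge n^{1/4}$ and $T\le n/(100\gamma^3)$, and put $r=T/(\gamma d)+5$. Let $K>0$ be a constant with
$$2^{20}\gamma^8K\le\max\Big\{dr^{-\gamma},\ \min\{dr^{-(\gamma-1)},\,nr^{-(2\gamma-1)}\}\Big\}.\tag{2}$$
Then every non-adaptive design with $T$ tests and at most $\gamma$ tests per item has success probability at most $512/K+o(1)$.

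*Proof.* We may assume $K\ge512$.

**Step 1: normalize the design.** Splitting a test into parts, or adding a test, can only help the decoder.

Split every test into as few parts of size at most $\lfloor n/d\rfloor$ as possible. This adds at most $\gamma n/\lfloor n/d\rfloor\le2\gamma d$ tests and does not change any $|\Gamma(x)|$. Next, for each $j=1,\dots,\gamma$, partition the items that originally had fewer than $j$ tests into at most $2d$ new tests of size at most $n/d$.

Now every item is in exactly $\gamma$ tests, and every test has size at most $n/d$. Allowing empty tests, there are exactly $m=T+4\gamma d$ tests. For large $n$,
$$m\le n/(64\gamma^3),\qquad m+\gamma d=\gamma dr.$$

**Step 2: find many vulnerable items.** Put
$$\lambda=1-\frac1\gamma,\qquad q=\frac{\lambda d}n,\qquad\varphi(z)=\frac z{1+z},\qquad p_t=\varphi(\lambda q|t|),\qquad p=\frac{\lambda^3}r.$$
We claim that at least $n/\gamma$ items $x$ satisfy
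$$\prod_{t\in\Gamma(x)}p_t\ge p^\gamma.\tag{3}$$

Otherwise the set $W$ of items violating (3) has size at least $\lambda n$. Let $w_t=|t\cap W|$, so that $\sum_tw_t=\gamma|W|$. The function $z\log\varphi(z)$, extended by $0$ at $0$, is convex, since its second derivative is $1/(z(1+z)^2)$. Jensen's inequality gives
$$\sum_{x\in W}\sum_{t\in\Gamma(x)}\log p_t\ \ge\ \sum_tw_t\log\varphi(\lambda qw_t)\ \ge\ \gamma|W|\log\varphi\Big(\frac{\lambda^3\gamma d}m\Big)\ \ge\ \gamma|W|\log p.$$
This contradicts the definition of $W$, and proves the claim.

At most $2\gamma m\le n/(2\gamma)$ items lie in a test of size less than $2\gamma$. Discarding them leaves a set $U_0$ of at least $n/(2\gamma)$ items satisfying (3).

Form $V\subseteq U_0$ by keeping each item independently with probability $1/(4\gamma^2)$. Condition on $x\in V$. By Markov's inequality and a union bound, with probability at least $1/2$ every $t\in\Gamma(x)$ satisfies
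$$|t\cap V|\le1+|t|/(2\gamma)\le|t|/\gamma.$$
Let $U$ be the set of $x\in V$ with this property. For some choice of $V$, which we now fix,
$$|U|\ge\frac n{16\gamma^3}\ge4m,\qquad |t\setminus U|\ge\lambda|t|\ \text{ for every test }t.\tag{4}$$

**Step 3: find many twins.** Order the items uniformly at random. Let $D$ be the first $d$ items, and let $B$ be an initial segment of independent length $\mathrm{Bin}(n,q)$. Then $B$ contains each item independently with probability $q$. By Chebyshev's inequality, $\mathbb P(B\not\subseteq D)\le\gamma^2/d=o(1)$.

Call a test *hit* if it meets $B_0=B\setminus U$. By (4), test $t$ is hit with probability at least $1-e^{-\lambda q|t|}\ge p_t$. Call two items of $U$ *twins* if they lie in exactly the same unhit tests. Let $M$ be the largest number of disjoint pairs of twins.

Put $k=\gamma n/d$ and $\mu=Kk$. Every item shares a test with at most $k$ items. We show that
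$$\mathbb P(M<\mu/128)\le256/K.\tag{5}$$
We use $\lambda^{3\gamma}\ge1/64$ in both of the following cases.

*Case A: the maximum in (2) is $dr^{-\gamma}$.* Let $Z$ count the items of $U$ whose tests are all hit. These items are mutual twins. Harris's inequality and (2)–(4) give $\mathbb EZ\ge p^\gamma|U|\ge\mu$. By Lemma 6 and Chebyshev's inequality, $\mathbb P(Z<\mu/2)\le4/K$. This proves (5).

*Case B: the maximum is the other term.* Put $a=p^{\gamma-1}$. From (2), (4) and $m\le\gamma dr$,
$$a|U|\ge\mu,\qquad a^2|U|^2/m\ge\mu.\tag{6}$$

For $x\in U$, let $t(x)$ be a test of $x$ with the smallest $p_t$. By (3) and Harris's inequality, all other tests of $x$ are hit with probability at least $a$. Intersect this event with an independent coin toss to obtain an increasing event $A_x$ of probability exactly $a$.

Let $Z_t$ count the items $x$ with $t(x)=t$ for which $A_x$ occurs. These $Z_t$ items are mutual twins. Define
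$$Z=\sum_tZ_t,\qquad G=\#\{t:Z_t\ge1\},\qquad H=\#\{t:Z_t\ge2\}.$$
Then $M\ge(Z-G)/2$ and $M\ge H$. Also $\mathbb EZ=a|U|$, and Lemma 6 applies with parameter $k$ to each of $Z$, $G$ and $H$.

Suppose first that $\mathbb EG\le\mathbb EZ/2$. Then $Z-G$ has mean at least $\mathbb EZ/2$ and variance at most $3k\,\mathbb EZ$. Hence $\mathbb P(Z-G<\mathbb EZ/4)\le48/K$, which proves (5).

Suppose instead that $\mathbb EG>\mathbb EZ/2$. Write $g_t=\mathbb P(Z_t\ge1)$. If $g_t>a$, collect the events $A_x$ with $t(x)=t$ one at a time, until their union first has probability at least $(g_t-a)/2$. That union has probability at most $(g_t+a)/2$. So the union of the remaining events also has probability at least $(g_t-a)/2$. By Harris's inequality,
$$\mathbb P(Z_t\ge2)\ge(g_t-a)_+^2/4.$$
By (4), $\sum_t(g_t-a)_+\ge\mathbb EG-am\ge a|U|/4$. Cauchy–Schwarz and (6) now give
$$\mathbb EH\ge\frac{a^2|U|^2}{64m}\ge\frac\mu{64}.$$
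Finally, $\mathbb P(H<\mathbb EH/2)\le4k/\mathbb EH\le256/K$. This proves (5).

**Step 4: twins cause errors.** Condition on a value of $B_0$ for which $M\ge\mu/128$. Choose $M_0=\lceil Kn/(64d)\rceil$ disjoint pairs of twins, and let $N$ count the pairs that meet $B$. The pairs do so independently, each with probability at least $q\ge d/(2n)$. Therefore
$$\mathbb E[2^{-N}\mid B_0]\le(1-q/2)^{M_0}\le e^{-K/256}.$$
The conditional law of $D$ is invariant under permutations of $U$. So the probability that some chosen pair lies inside $D$ is at most $M_0(d/|U|)^2=O(\gamma^6d/n)=o(1)$.

If no chosen pair lies inside $D$, and $B\subseteq D$, then each of the $N$ pairs contains exactly one defective. Exchanging the two twins in any subset of these pairs preserves the outcome. Thus at least $2^N$ sets of size $d$ have outcome $\Gamma(D)$.

The posterior distribution of $D$ is uniform on the $d$-sets with the observed outcome. The success probability is therefore at most
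$$256/K+e^{-K/256}+o(1)\le512/K+o(1).\qquad∎$$

**Proof of the lower bound in Theorem 1.** Let $\Lambda=\gamma^{C/\gamma}$ with $C\ge16$ large, and suppose
$$T\le\min\{n,\gamma dR\}/\Lambda-5\gamma d.$$
The subtracted term is of lower order, because $R\to\infty$, $\gamma d=o(n)$ and $\Lambda$ is bounded. We have $r=T/(\gamma d)+5\le R/\Lambda$.

If $R=R_1$, Lemma 5 bounds the success probability by $2^{-C}$.

Otherwise we apply Proposition 7. Its hypotheses hold for the following reasons.

* We have $d^{1/(\gamma-1)}\ge R\ge R_1$, so $d^3\ge e^{-\gamma}n$. Thus $d\ge n^{1/4}$ for large $n$.
* If $\gamma\ge2/(1-\alpha)$, then $T\le\gamma n^{\alpha+1/\gamma}=o(n/\gamma^3)$. For the finitely many smaller $\gamma$, a large $C$ ensures $\Lambda\ge100\gamma^3$.
* The right side of (2) is at least $\Lambda^{\gamma-1}\ge\gamma^{C/2}$, so we may take $K=2^{C/2-28}$.

For large $C$, the success probability is below $1-\varepsilon$ in both cases. ∎

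## 3. The upper bound

In the *random design*, each item throws $\gamma$ balls independently and uniformly into $T$ tests, and joins the tests where they land. Fix $D$, and put
$$\nu=\gamma d/T,\qquad\kappa=n\nu^\gamma/d.$$
At most a fraction $\nu$ of the tests are positive. A test is *private* to $x\in D$ if $x$ is its only defective.

**Proposition 8.** Suppose $T\ge\Lambda\gamma dR$ with $\Lambda\ge1$, and $\nu\le1/10$. Put
$$Q=400\gamma^2e^{2\gamma\sqrt\nu}\Lambda^{-(\gamma-1)}.$$
With probability at least $1-3Q$, $D$ is the only set of size at most $d$ with outcome $\Gamma(D)$.

*Proof.* Assume $Q<1/3$, and note that $\kappa\le(e/\Lambda)^\gamma$. Set $\ell=1$ if $R_2=n^{1/(2\gamma-1)}$, and $\ell=2$ otherwise.

Throw the balls of a given defective after those of all other defectives. Each ball lands in an already occupied test with conditional probability at most $\nu$, and otherwise creates a private test. So the probability that some defective has fewer than $\ell$ private tests is at most $d\nu^\gamma$ if $\ell=1$, and at most $\gamma d\nu^{\gamma-1}$ if $\ell=2$. In either case it is at most $Q$.

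Suppose every defective has $\ell$ private tests. A smaller set with outcome $\Gamma(D)$ is then not contained in $D$. Adding elements of $D$ to it gives a $d$-set $D'\ne D$ with the same outcome. It therefore suffices to exclude such $d$-sets.

Fix a $d$-set $D'$ with $|D\setminus D'|=s\ge1$, and put $\sigma=\gamma s$ and $u=s/d$. If the outcomes agree, then $D\setminus D'$ and $D'\setminus D$ occupy the same tests outside $\Gamma(D\cap D')$. Let $j$ be the number of these tests. The private tests show that $j\ge\ell s$.

Choose one ball from each side in each of these $j$ tests. There are at most $\binom\sigma j\frac{\sigma!}{(\sigma-j)!}$ ways to choose and pair the balls, and the pairs coincide with probability $T^{-j}$. The other $2(\sigma-j)$ balls must land in a set of at most $\gamma(d-s)+j\le\gamma d$ tests. So the probability that the outcomes agree with $j\ge\ell s$ is at most
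$$P_s=\sum_{j=\ell s}^\sigma\binom\sigma j\frac{\sigma!}{(\sigma-j)!}\,T^{-j}\nu^{2(\sigma-j)}.$$
The number of choices of $D'$ is at most $\binom ds\binom ns\le N_s:=\big(e^2n/(du^2)\big)^s$. We show that $N_sP_s\le Q^s$.

Use $\sigma!/(\sigma-j)!\le\sigma^j$ and $\sigma/T=\nu u$, and insert the factor $z^{j-\ell s}\ge1$. This gives, for every $z\ge1$,
$$(N_sP_s)^{1/s}\le e^2\kappa u^{-2}z^{-\ell}(zu+\nu)^\gamma.\tag{7}$$

*Range $u\le\nu/\gamma$.* Take $z=\nu/(\gamma u)$. If $\ell=1$, then since $u\ge1/d$, the right side of (7) is at most
$$e^3\gamma\kappa\nu^{\gamma-1}/u\le e^3\gamma n\nu^{2\gamma-1}\le Q.$$
If $\ell=2$, it is at most $e^3\gamma^2\kappa\nu^{\gamma-2}\le e^5\gamma^2\Lambda^{-\gamma}\le Q$.

*Range $\nu/\gamma<u\le1/4$.* Take $z=1$. Since $u+\nu<1/e$, the right side of (7) is at most
$$e^2\kappa(1+\gamma)^2(u+\nu)^{\gamma-2}\le e^4(1+\gamma)^2\Lambda^{-\gamma}\le Q.$$

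*Range $u>1/4$.* Apply $1/i!\le e^yy^{-i}$ with $y=\sigma\sqrt\nu$ and $i=\sigma-j$. This gives
$$P_s\le\frac{\sigma!}{\sigma^\sigma}\,e^{\sigma\sqrt\nu}\,\nu^\sigma(u+\sqrt\nu)^\sigma.$$
Also $\sigma!/\sigma^\sigma\le e\sqrt\sigma\,e^{-\sigma}\le(e\gamma e^{-\gamma})^s$ and $u+\sqrt\nu\le e^{\sqrt\nu}$. Hence
$$(N_sP_s)^{1/s}\le16e^3\gamma e^{2\gamma\sqrt\nu}\Lambda^{-\gamma}\le Q.$$

The total failure probability is at most $Q+\sum_{s\ge1}Q^s\le3Q$. ∎

**Proof of the upper bound in Theorem 1.** Take $\Lambda=e^{4/\sqrt R}\gamma^{C/\gamma}$. Since $\nu\le1/R$, we get $3Q\le1200\gamma^{2-C/2}\le\varepsilon$ for large $C$. Individual testing gives the bound $n$. ∎

## 4. Polynomial-time decoding

A *candidate* is an item whose tests are all positive. A *false candidate* is a non-defective candidate.

### 4.1 The random design

**Proposition 9.** Fix $\varepsilon,\delta>0$, and let $C=C(\varepsilon)$ be large. If
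$$T\ge(1+\delta)\,\gamma^{C/\gamma}\,\gamma d\max\{eR_1,R_2,R_3\},$$
then the random design has a polynomial-time decoder with error probability at most $\varepsilon+o(1)$.

*Proof.* Here $\kappa\le(1+\delta)^{-\gamma}\gamma^{-C}$.

*Case $\gamma\le(\log n)^{2/3}$.* Then $\gamma\nu\to0$. Consider the bipartite incidence graph of candidates and positive tests. We count its cycles through $k\ge2$ candidates.

Fix one of the $2^k$ patterns of defective and non-defective positions around the cycle. Suppose it has $i$ non-defective positions, $h$ consecutive pairs that are both non-defective, and $h'$ consecutive pairs that are both defective. Then $h'=k-2i+h$.

Choose the items, and two balls of each. The $k$ pairs of balls along the cycle must coincide. The $h$ pairs of non-defective balls, and the other balls of the non-defectives, must land in positive tests. So the expected number of cycles with this pattern is at most
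$$d^{k-i}n^i\gamma^{2k}T^{-k}\nu^{(\gamma-2)i+h}=\gamma^k\kappa^i\nu^{h'}\le\big(\gamma\max\{\sqrt\kappa,\nu\}\big)^k.$$
Summing over patterns and $k$, the graph is a forest with probability at least $1-\varepsilon/2-o(1)$, for large $C$. By Proposition 8, with probability at least $1-\varepsilon/2$, $D$ is the unique smallest set of candidates covering the positive tests.

On a forest, a smallest cover can be found greedily. Root each tree at a candidate, and repeatedly select the parent of a deepest uncovered test. This is optimal because a child of that test covers no other uncovered test, so it can be replaced by the parent in any cover.

*Case $\gamma>(\log n)^{2/3}$.* Use the DD rule of [10]: output each item that is the only candidate in some test. It errs only if, for some defective, every private test contains a false candidate.

Condition on the balls of the defectives. The expected number of false candidates in a given positive test is at most $n\gamma\nu^{\gamma-1}/T=\kappa$. The expected number lying in both of two given positive tests is at most $\kappa/d^2$. So, except with probability $\gamma^2\kappa/d=o(1)$, no false candidate lies in two private tests of the same defective.

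The probability that $j$ given positive tests contain $j$ distinct false candidates, one each, is at most $\kappa^j$. A defective has exactly $j$ private tests with probability at most $\binom\gamma j\nu^{\gamma-j}$. The error probability is thus at most $d(\nu+\kappa)^\gamma+o(1)$. This tends to $0$, because $d^{1/\gamma}\nu\le1/(1+\delta)$ and $d^{1/\gamma}\kappa\to0$. ∎

This proves Theorem 2 for fixed $\gamma$. It also proves it for $\gamma\to\infty$ and $\theta\ge1/2$, where $eR_1\le(1+o(1))R_3$. The remaining case needs a different design to save the factor $e$.

### 4.2 A spatially coupled design

Fix $\delta>0$. Let $\gamma\to\infty$ and $d=n^{\theta+o(1)}$ with $0<\theta<1$. Divide the items into $L=\gamma^2$ blocks whose sizes differ by at most one, and put $k=(1+1/\gamma)d/L$. Call a set *balanced* if it has at most $d$ items, with at most $k$ in each block. A uniform $d$-set is balanced with probability $1-o(1)$, by Chebyshev's inequality.

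Use $L+\gamma-1$ layers of $m=\lceil(1+\delta)\gamma kR_1\rceil$ tests each. An item of block $i$ throws one independent uniform ball into each of the layers $i,\dots,i+\gamma-1$. The total number of tests is $(1+\delta+o(1))\gamma dR_1$.

**Proposition 10.** There is $c=c(\delta,\theta)\in(0,1)$ such that, for every balanced $D$, the following hold with probability $1-o(1)$.

1. There are at most $e^{2\gamma}d$ candidates.
2. A polynomial-time algorithm finds a set $A$ of candidates with $|A\triangle D|\le2de^{-c\gamma}$.
3. If $\theta<1/2$, a polynomial-time algorithm finds $D$.

*Proof.* In this proof, put $\nu=\gamma k/m=o(1)$. In each layer at most a fraction $\nu$ of the tests are positive, and
$$n\nu^\gamma\le de^\gamma(1+\delta)^{-\gamma}.\tag{8}$$
Markov's inequality gives part 1.

Choose a constant $\eta\in(0,1/4)$ so small that $(e/(3\eta))^{6\eta}<1+\delta$. If $\theta<1/2$, also require $\theta<(1-\theta)(1-2\eta)$. Put $b=\lceil\eta\gamma\rceil$.

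For a set $A$, let $f_A(x)$ count the tests of $x$ that contain an item of $A$ from a block earlier than that of $x$. Call $x$ *exceptional* if it is a defective with $f_D(x)>b$, or a false candidate with $f_D(x)\le3b$.

**Few items are exceptional.** A defective is exceptional with probability at most $2^\gamma\nu^b=e^{-\omega(\gamma)}$.

Now condition on the balls of the defectives, and let $x\notin D$ lie in block $i$. Its $j$th layer receives balls from at most $j$ blocks numbered $i$ or higher. So its $j$th test contains a defective from such a block with probability at most $\nu j/\gamma$. If $x$ is exceptional, all its tests are positive, and this stronger event holds for all $j$ outside some set $J$ of size $3b$. The probability of this is at most
$$\nu^\gamma\sum_{|J|=3b}\ \prod_{j\notin J}\frac j\gamma\ \le\ \nu^\gamma\,\frac{\gamma!}{\gamma^\gamma}\binom\gamma{3b}\frac{\gamma^{3b}}{(3b)!}\ \le\ \nu^\gamma\,e\gamma e^{-\gamma}\Big(\frac{e\gamma}{3b}\Big)^{6b}.$$
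By (8) and the choice of $\eta$, the expected number of exceptional items is at most $de^{-2c\gamma}$ for some $c\in(0,1)$. With probability $1-o(1)$ there are at most $s_0=\lfloor de^{-c\gamma}\rfloor$ of them. Note that $s_0\to\infty$.

**Small sets of candidates expand.** We claim that, with probability $1-o(1)$, every set $S$ of candidates with $1\le|S|\le4s_0$ satisfies
$$\gamma|S|-|\Gamma(S)|<b|S|/6.\tag{9}$$

Fix a set $S$ of $s\le4s_0$ items. Throw all balls in order, defectives first. The left side of (9) counts *repeats*, meaning balls of $S$ that land on an earlier ball of $S$. Given the past, a ball is a repeat with probability at most $s/m\le\nu\cdot\gamma s/d$. A ball of a non-defective lands in a positive test with probability at most $\nu$. Also $\gamma s/d\le4\gamma e^{-c\gamma}<1$.

Take a union bound over the set of repeats. The probability that $S$ consists of candidates and violates (9) is at most
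$$2^{\gamma s}(\gamma s/d)^{bs/6}\,\nu^{\gamma|S\setminus D|}.$$
By (8),
$$\sum_{|S|=s}\nu^{\gamma|S\setminus D|}\le\frac{(d+n\nu^\gamma)^s}{s!}\le\Big(\frac{2e^{\gamma+1}d}s\Big)^s.$$
So the failure probability for size $s$ is at most $\big[(2e)^{\gamma+1}\gamma\,(\gamma s/d)^{b/6-1}\big]^s$. The bracket is $e^{-\Omega(\gamma^2)}$, uniformly in $s$. Summing over $s$ proves the claim.

**First pass.** Process the blocks in order, and put a candidate $x$ into $A$ exactly when $f_A(x)\le2b$.

If a non-exceptional $x$ is misclassified, then $|f_A(x)-f_D(x)|>b$. So more than $b$ of its tests contain misclassified items from earlier blocks.

Suppose there are at least $2s_0$ mistakes, and let $S$ consist of the first $2s_0$. At least half of them are non-exceptional, so $\gamma|S|-|\Gamma(S)|\ge b|S|/2$. This contradicts (9), and proves part 2.

**Clean-up for $\theta<1/2$.** Every defective has at least $2b$ private tests, except with probability at most
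$$d\,2^\gamma\nu^{\gamma-2b}\le n^{\theta-(1-\theta)(1-2\eta)+o(1)}=o(1).$$
Replace $A$ by the set $A'$ of candidates $x$ having at least $b$ tests disjoint from $A\setminus\{x\}$. Write $E=A\triangle D$ and $E'=A'\triangle D$.

Every $x\in E'$ has at least $b$ tests that meet $E\setminus\{x\}$. Indeed, if $x\in D$, more than $b$ of its private tests meet $A\setminus D$. If $x\notin D$, it has $b$ positive tests disjoint from $A\setminus\{x\}$, and these meet $D\setminus A$. In particular, $E'$ is empty if $E$ is.

Suppose $0<|E|\le2s_0$ and $|E'|>|E|/2$. Choose $F\subseteq E'$ of size $\lceil|E|/2\rceil$, and let $S=E\cup F$. Then $|S|\le\min\{3|F|,4s_0\}$. At least $b|F|$ balls of $S$ share their test with another ball of $S$. Hence
$$\gamma|S|-|\Gamma(S)|\ge b|F|/2\ge b|S|/6,$$
contradicting (9).

So each replacement at least halves the number of mistakes. After $O(\log n)$ replacements, $A=D$. ∎

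Part 3 completes the proof of Theorem 2.

## 5. Adaptive testing: proof of Theorem 3

The lower bound is Lemma 5.

For the upper bound we use the splitting procedure of [2]. Suppose at most $hw^j$ items contain at most $h$ defectives. Test $hw$ groups of size at most $w^{j-1}$, split each positive group into $w$ nearly equal parts, and repeat. This finds all defectives in $j$ rounds, with at most $j$ tests per item and at most $jhw$ tests in total.

Take $c=c(\delta,\theta)$ from Proposition 10, and put
$$j=\lceil4/c\rceil,\qquad\gamma'=\gamma-j,\qquad s=\lceil(n/d)^{1/\gamma}\rceil\sim(n/d)^{1/\gamma}.$$
Pack the items into $n'=\lceil n/s^j\rceil\le ds^{\gamma'}$ bundles of size $s^j=n^{o(1)}$, the last one possibly smaller. A bundle is defective if it meets $D$.

In the first round, apply the coupled design with parameters $(n',d,\gamma')$ to the bundles. This uses at most $(1+\delta+o(1))\gamma ds/e$ tests. By Chebyshev's inequality, the set of defective bundles is balanced with probability $1-o(1)$. So parts 1 and 2 of Proposition 10 apply, and give a set $A$ of bundles. Now run the splitting procedure on two disjoint sets of items.

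*The items in bundles of $A$.* There are at most $2ds^j$ of them. Taking $h=d$ and $w=2s$ costs $O(jds)$ tests.

*The items in the other candidate bundles.* There are at most $e^{2\gamma'}ds^j$ of them, and at most $2de^{-c\gamma'}$ of these bundles are defective. The expected number of pairs of defectives sharing a bundle is at most $d^2s^j/n=o(de^{-c\gamma'})$. So with probability $1-o(1)$ this set contains at most $h=\lceil3de^{-c\gamma'}\rceil$ defectives. Taking $w=s\lceil e^{3\gamma'/j}\rceil$ costs $O(jds\,e^{-c\gamma'/4})$ tests.

Both costs are $o(\gamma ds)$. Each item is in at most $\gamma'+j=\gamma$ tests, and there are $j+1$ rounds. If one of these budgets would be exceeded, which has probability $o(1)$, stop and declare failure. Since $\delta$ is arbitrary, the theorem follows. ∎

## 6. Size-constrained tests: proof of Theorem 4

We have $n/\rho=\Theta(dn^\tau)$ and $\xi>1$. For a fixed integer $g\ge2$, the quantity $R$ with $\gamma=g$ is $\Theta(n^{\psi(g)})$, where
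$$\psi(g)=\max\Big\{\frac{1-\theta}g,\ \frac1{2g-1},\ \frac\theta g\Big\}.$$
Moreover, $\psi(g)<\tau$ if $g>\xi$, and $\psi(g)>\tau$ if $g<\xi$.

*Upper bound.* Let $g=\lfloor\xi\rfloor+1$. Use the random design with $g$ balls per item and $T=\lfloor(g+\delta)n/\rho\rfloor$ tests. Since $\rho=n^{\Omega(1)}$, Chernoff's bound shows that all tests have size at most $\rho$ with probability $1-o(1)$. Since $T/(dn^{\psi(g)})\to\infty$, Proposition 9 applies for every $\varepsilon>0$.

*Lower bound.* Let $T\le(\lceil\xi\rceil-\delta)n/\rho$ and $g=\lceil\xi\rceil-1<\xi$. There are at most $\rho T$ item–test incidences. So the set $W$ of items lying in at most $g$ tests has size $n'\ge\delta n/\lceil\xi\rceil$.

Reveal $D\setminus W$ to the decoder, together with the outcome of the design restricted to $W$. This determines the original outcome, so it can only help. Conditionally, $D\cap W$ is a uniform subset of $W$ of known size $d'$. With probability $1-o(1)$ we have $dn'/(2n)\le d'\le d$.

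If $g\ge2$, then $T=o(\min\{n',\,d'n^{\psi(g)}\})$. Theorem 1, which holds for every $\varepsilon<1$, shows that the success probability is $o(1)$. If $g=1$, Lemma 5 bounds it by $(e(T+d')/n')^{d'}=o(1)$. ∎
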